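\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{theoA}{Theorem \ref{main}}
\newtheorem*{theoB}{Theorem \ref{criterion}}
\newtheorem*{theoC}{Theorem \ref{blanchard}}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Aut}{Aut}
\renewcommand{\theenumi}{\roman{enumi}}

\title{Holomorphic fibrations and deformations in the large}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The product of any projective manifold with a compact complex manifold depending only on the dimension can be deformed in the large to a manifold without meromorphic functions and without holomorphic covariant tensors. We determine exactly for which fibres a bundle with connected structure group over a canonically polarised base can lose its fibration. In the opposite direction we prove a rigidity theorem for families of tori. It shows that the complex structures of Blanchard and Sommese on real tori fill whole connected components of the space of complex structures.
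\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a compact differentiable manifold and consider the space of all complex structures on it. Kuranishi's theorem \cite{Kur} describes this space near a point, but says little about its connected components. Two compact complex manifolds are called deformations in the large of each other if they are joined by a chain of smooth proper families over connected bases. To find out what such an equivalence class contains, one needs some piece of holomorphic geometry which cannot be lost along the way.

The usual choice is a holomorphic map to a simpler manifold. Catanese determined in this way the deformations in the large of complex tori and of principal torus bundles over curves \cite{Cat02,Cat04}. Rollenske extended the method to many nilmanifolds \cite{Rol} and asked for applications beyond them. Such an argument has two halves: the map must pass to limits, and it must pass to small deformations. The Albanese-quotients of \cite{Rol} are a general tool for the first half. For the second, small deformations of nilmanifolds are now known to be left-invariant \cite{Rol2,HST}, and in general there is a sufficient criterion due to Kodaira \cite{Kod} and Horikawa \cite{Hor}.

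A fibration over a torus is easily lost, as a product of elliptic curves shows. A fibration over a curve of genus at least two is never lost in a small deformation of a K\"ahler manifold. This leaves two problems for general compact complex manifolds:
\begin{itemize}
\item Does a sufficiently hyperbolic base protect a fibration against deformations?
\item If not, which properties of the fibres do?
\end{itemize}

Our main result answers the first question negatively for every projective base, and even for products.

\begin{theoA}
For every $n\geq1$ there is a compact complex manifold $P_n$ of dimension $n+3$ with the following property. If $X$ is any projective manifold of dimension $n$, then $X\times P_n$ has a deformation in the large $Z$ such that
\begin{enumerate}
\item every meromorphic function on $Z$ is constant,
\item $H^0(Z,(\Omega^1_Z)^{\otimes d})=0$ for all $d\geq 1$.
\end{enumerate}
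In particular every meromorphic map from $Z$ to a compact K\"ahler manifold is constant.
\end{theoA}

So the Albanese map, the algebraic reduction and all pluricanonical forms of $X$ disappear together, even when $X$ is a rigid ball quotient. The manifold $P_n$ is a bundle of complex $2$-tori over a Hopf manifold.

The construction is given in Section \ref{fields}. Its model is Nakamura's deformation of a parallelisable solvmanifold \cite{Nak}, studied further in \cite{Has}. Nakamura uses classes in $H^1(\cO)$ on which the automorphism group acts by a non-trivial character. If such a manifold is the fibre of a bundle, this character gives a line bundle on the base, which can be made as positive as we like. Every sufficiently twisted vector field on the base then defines an unobstructed deformation, and only invariants of the vector field survive it.

In Section \ref{fibres} we show that such characters are the only source of instability for bundles with connected structure group.

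\begin{theoB}
For a compact complex manifold $F$ the following are equivalent.
\begin{enumerate}
\item Every compact connected subgroup of $\Aut(F)$ acts trivially on $H^1(F,\cO_F)$.
\item For every holomorphic bundle $X\to B$ with fibre $F$ and structure group $\Aut^0(F)$ over a compact manifold with ample canonical bundle, the projection extends to all small deformations of $X$.
\end{enumerate}
If these conditions fail, there is a counterexample to \textup{(ii)} over every curve of genus at least two.
\end{theoB}

K\"ahler manifolds and nilmanifolds with left-invariant complex structure satisfy (i), while some solvmanifolds do not.

Positivity of $R^1f_*\cO$ has a second source, namely variation of the fibres. This occurs for the families of tori with trivial monodromy constructed by Blanchard, Calabi and Sommese \cite{Bla,Cal,Som}, which we call Blanchard manifolds. Catanese used threefolds of this kind to find infinitely many deformation types on one differentiable manifold \cite{Cat04}. In view of the results above one might expect such fibrations to be unstable. In Section \ref{tori} we show that a Bernstein-type theorem for complex graphs prevents this.

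\begin{theoC}
Let $X\to B$ be a Blanchard manifold whose period map is generically an immersion.
\begin{enumerate}
\item Every small deformation of $X$ is again such a Blanchard manifold.
\item If $B$ has maximal Albanese dimension and the fibres are non-zero in real homology, the same holds for every deformation in the large.
\end{enumerate}
\end{theoC}

There is no restriction on the dimension of the base or of the fibres. The consequences for products and for real tori are drawn in Section \ref{applications}.

Two natural questions are not settled here. We do not know whether the deformation class of $X\times P_n$ determines that of $X$. Nor do we decide whether a complex structure with trivial canonical bundle on a real torus must be that of a complex torus (see \cite{COP}); Corollary \ref{realtori} only shows that no counterexample is a deformation of a Blanchard manifold over a complex torus.

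\section{Fibrations and their deformations}

In this section we fix the notation and recall two known results. All manifolds are connected, and a family is a smooth proper holomorphic map. By a \textbf{fibration} we mean a holomorphic submersion $f:X\to B$ between compact complex manifolds with connected fibres.

\subsection{Stability}

\begin{defin}
A fibration $f:X\to B$ is \textbf{stable} if for every family $\cX\to S$ over a complex manifold with $\cX_0=X$ there are, after shrinking $S$ around $0$, a family $\mathcal B\to S$ with $\mathcal B_0=B$ and a holomorphic map $\cX\to\mathcal B$ over $S$ which extends $f$.
\end{defin}

\begin{prop}\label{horikawa}
If $H^0(B,\Theta_B\otimes R^1f_*\cO_X)=0$ then $f$ is stable.
\end{prop}

\begin{proof}
By \cite[Theorem 8.1]{Hor}, $f$ is stable if $f^*:H^q(B,\Theta_B)\to H^q(X,f^*\Theta_B)$ is surjective for $q=1$ and injective for $q=2$. Both properties follow from the exact sequence of low degree terms of the Leray spectral sequence.
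\end{proof}

We will also need the following.

\begin{theo}[Catanese \cite{Cat02,Cat04}]\label{catanese}
Every deformation in the large of a complex torus is a complex torus.
\end{theo}

\subsection{Homogeneous vector fields}\label{weights}

Let $L$ be a line bundle on a compact complex manifold $B$ of dimension $m\geq1$, and let $Y$ be the complement of the zero section in $L^{-1}$. Write $m_c:Y\to Y$ for multiplication by $c\in\C^*$. A tensor $\tau$ on $Y$ has \textbf{weight} $j$ if $m_c^*\tau=c^j\tau$ for all $c$.

Holomorphic vector fields of weight $k$ are the sections of $\mathcal A\otimes L^k$, where $\mathcal A=\Theta_Y/\C^*$ is a vector bundle on $B$ which surjects onto $\Theta_B$. In local coordinates $x_1,\dots,x_m$ on $B$ and a linear fibre coordinate $u$, such a field reads
\begin{equation}\label{localv}
v=u^k\Big(v_0(x)\,u\partial_u+\sum_{i=1}^m v_i(x)\,\partial_{x_i}\Big).
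\end{equation}

\section{Deformations defined by vector fields}\label{fields}

We now attach to $L$ a bundle of solvmanifolds over $B$, and to $v$ a deformation of its total space.

\subsection{A torus with an automorphism}

The polynomial $x^4+x+1$ has no real roots and is irreducible modulo $2$. Its resolvent cubic $y^3-4y-1$ is irreducible and its discriminant $229$ is not a square, so its Galois group is $S_4$. Call the roots $\alpha,\bar\alpha,\beta,\bar\beta$, with $|\alpha|\geq|\beta|$, and put
\[
A=\C^2/\{(p(\alpha),p(\beta))\mid p\in\Z[x]\},\qquad g(z,w)=(\alpha z,\beta w).
\]
Then $A$ is a complex torus. Since $\alpha$ is a unit, $g$ is an automorphism of $A$. Suspensions of automorphisms of this kind are a known source of non-K\"ahler examples, see \cite{Mag}.

\begin{lem}\label{arith}
\begin{enumerate}
\item The numbers $\alpha,\beta,\bar\beta$ are multiplicatively independent. In particular $|\beta|<1$.
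\item Every line $\{w=\mathrm{const}\}$ has dense image in $A$.
\end{enumerate}
\end{lem}

\begin{proof}
The multiplicative relations between the four roots span an $S_4$-invariant subspace of $\Q^4$ which contains $(1,1,1,1)$. It is a proper subspace, because a root of unity would have abelian Galois group. Hence it is the diagonal, and a relation not involving $\bar\alpha$ is trivial. Since $|\alpha\beta|=1$ and $\beta\bar\beta\ne1$, we get $|\beta|<1$.

The closure of the image of $\C\times0$ is a non-zero $g$-invariant real subtorus. It equals $A$ because the characteristic polynomial of $g$ on $H_1(A,\Q)$ is irreducible.
\end{proof}

\subsection{The construction}

For $|\mu|>1$ the automorphism $\gamma=(m_\mu,g)$ generates a free, proper and cocompact action of $\Z$ on $Y\times A$. The quotient
\[
Z(L,\mu)=(Y\times A)/\langle\gamma\rangle
\]
is a holomorphic bundle over $B$ whose fibre is the threefold $F_\mu=(\C^*\times A)/\langle\gamma\rangle$.

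\begin{rem}\label{solv}
The fibre $F_\mu$ is a solvmanifold with left-invariant complex structure. Its group is $\C\ltimes\C^2$, where $\zeta\in\C$ acts by $\operatorname{diag}(\alpha^s,\beta^s)$ with $s=\operatorname{Re}\zeta/\log|\mu|$.
\end{rem}

Let $v$ be a holomorphic vector field of weight $k\geq1$ on $Y$, and choose $\mu$ such that
\begin{equation}\label{resonance}
\mu^{-k}=\bar\beta .
\end{equation}
For $t\in\C$ consider the following subbundle of the complexified tangent bundle of $Y\times A$:
\begin{equation}\label{structure}
T^{0,1}_t=T^{0,1}Y\oplus\C\,\partial_{\bar z}\oplus\C\,(\partial_{\bar w}+tv).
\end{equation}

\begin{lem}\label{family}
Formula \eqref{structure} defines a holomorphic family $(Z_{tv})_{t\in\C}$ of compact complex manifolds with $Z_0=Z(L,\mu)$.
\end{lem}

\begin{proof}
The sum of $T^{0,1}_t$ and its conjugate contains $TY\otimes\C$ and surjects onto $TA\otimes\C$. So \eqref{structure} is an almost complex structure for every $t$. If $y_j$ are holomorphic coordinates on $Y$, the fields $\partial_{\bar y_j}$, $\partial_{\bar z}$, $\partial_{\bar w}+tv$ and $\partial_{\bar t}$ commute. Hence they define an integrable structure on $Y\times A\times\C$ for which $t$ is holomorphic. By \eqref{resonance},
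\[
\gamma_*(\partial_{\bar w}+tv)=\bar\beta\,\partial_{\bar w}+t\mu^{-k}v=\bar\beta\,(\partial_{\bar w}+tv),
\]
so the structure descends to the quotient.
\end{proof}

Note that $v$ is not required to be complete. This is what allows a base of general type.

\subsection{Meromorphic functions and tensors}

\begin{prop}\label{invariants}
\begin{enumerate}
\item Every meromorphic function on $Z_v$ is induced by a meromorphic function $h$ on $Y$ with $v(h)=0$.
\item Suppose that $H^0(Z_v,(\Omega^1)^{\otimes d})\neq0$. Then there are integers $p,a,b\geq0$ with $p+a+b=d$ and a non-zero holomorphic covariant $p$-tensor $\tau$ on $Y$, of some weight $j$, such that
\[
\mathcal L_v\tau=0\qquad\text{and}\qquad\mu^j\alpha^a\beta^b=1 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
We work on $Y\times A$ with the structure \eqref{structure} for $t=1$. The slices $Y\times\{\mathrm{pt}\}$ and the $z$-lines in $\{y\}\times A$ are complex submanifolds with their usual structures.

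(i) Let $D$ be an effective divisor on $Z_v$, and let $s$ be the pull-back of the canonical section of $\cO(D)$. We claim that on each $\{y\}\times A$ the section $s$ vanishes either identically or nowhere.

Choose a Hermitian metric on $\cO(D)$ and let $c$ be the restriction of its Chern form to $\{y\}\times A$. The class of $c$ in $H^2(A,\R)$ does not depend on $y$, so it is invariant under $g$. As $g^*(dw\wedge d\bar w)=|\beta|^2dw\wedge d\bar w$, this forces
\begin{equation}\label{degzero}
\int_A c\wedge i\,dw\wedge d\bar w=0 .
\end{equation}
Assume that $s$ is not identically zero on $\{y\}\times A$. By Lemma \ref{arith} it is then not identically zero on any $z$-line. Locally $s$ is therefore a continuous family, parametrised by $w$, of non-zero holomorphic functions of $z$. In particular $\log\|s\|$ is integrable on $A$.

Apply the Poincar\'e--Lelong formula on the $z$-lines and integrate over $w$, using a partition of unity. The term $\partial_z\partial_{\bar z}\log\|s\|$ integrates to zero. So the left hand side of \eqref{degzero} is the total mass of the positive measure which counts the zeros of $s$ on the $z$-lines. By Hurwitz's theorem a zero persists on all nearby lines, and would give positive mass. Thus there are no zeros, and the claim follows.

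Now let $h$ be a non-constant meromorphic function on $Z_v$. Applying the claim to the polar divisor of $h$ and to the zero divisors of $h-\lambda$, $\lambda\in\C$, we see that $h$ does not depend on the point of $A$. It is therefore a meromorphic function on $Y$, and $(\partial_{\bar w}+v)h=0$ becomes $v(h)=0$.

(ii) Write $v=\sum v^j\partial_{y_j}$. The $(1,0)$-forms are spanned by $dz$, $dw$ and $\theta^j=dy_j-v^jd\bar w$. The correspondence $dy_j\mapsto\theta^j$ does not depend on the coordinates. So a covariant tensor of type $(d,0)$ is uniquely a sum of terms $\tau\otimes dz^{\otimes a}\otimes dw^{\otimes b}$, with the factors in some order, where $\tau$ is a covariant tensor on $Y$ depending on a point of $A$.

On $(1,0)$-forms, the operator $\bar\partial$ in the direction of a $(0,1)$-field is the Lie derivative. The frame fields of \eqref{structure} kill $dz$ and $dw$. The fields $\partial_{\bar y_i}$ and $\partial_{\bar z}$ kill $\theta^j$, while
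\[
\mathcal L_{\partial_{\bar w}+v}\,\theta^j=\sum_i\frac{\partial v^j}{\partial y_i}\,\theta^i .
\]
Hence the tensor is holomorphic if and only if each $\tau$ is holomorphic on $Y$ and
\[
\partial_{\bar z}\tau=0,\qquad \partial_{\bar w}\tau+\mathcal L_v\tau=0 .
\]
By the first equation, Liouville's theorem and the density of the $z$-lines, $\tau$ is constant along $A$. The second equation then reads $\mathcal L_v\tau=0$. Invariance under $\gamma$ means $\alpha^a\beta^b\,m_\mu^*\tau=\tau$. Since $|\mu|\neq1$, the Laurent expansion of $\tau$ along the fibres of $Y\to B$ has only one term.
\end{proof}

\subsection{Vector fields without invariants}

We use the classical observation that a zero with rationally independent eigenvalues excludes first integrals.

\begin{defin}
The field $v$ has a \textbf{non-resonant point} if in suitable coordinates \eqref{localv} we have
\[
v_0(0)=a_0,\qquad v_i(x)=a_ix_i+O(|x|^2)\quad(i=1,\dots,m),
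\]
with $a_0,\dots,a_m$ linearly independent over $\Q$.
\end{defin}

\begin{lem}\label{nonres}
Suppose that $v$ has weight $k$ and has a non-resonant point.
\begin{enumerate}
\item A meromorphic function $h$ on $Y$ with $v(h)=0$ is constant.
\item If $\tau\neq0$ is a holomorphic covariant $p$-tensor of weight $j$ with $\mathcal L_v\tau=0$, then $j=-kp$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $h\neq0$. On the product of $\C^*$ with a small ball write $h=h_1/h_2$ with $h_1,h_2$ holomorphic. Expand both in powers of $x$, and order the monomials first by degree and then lexicographically. The quotient of the two lowest terms has the form $c(u)x^e$, with $e\in\Z^m$ and $c$ meromorphic on $\C^*$. The lowest term of the equation $h_2v(h_1)=h_1v(h_2)$ gives
\[
a_0\,u\,c'(u)+\Big(\sum_i e_ia_i\Big)c(u)=0 .
\]
Since $c$ is single-valued, $c=Cu^l$ with $l\in\Z$ and $la_0+\sum e_ia_i=0$. So $l=0$ and $e=0$. If $h-C$ were non-zero, it would be a first integral whose exponent $e$ is not zero, contrary to what we have just shown.

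(ii) Put $\varepsilon=du/u$. Expand $\tau$ as $u^j$ times a series of tensor monomials in $x_i$, $dx_i$ and $\varepsilon$. Give $x_i$ and $dx_i$ degree one, and $u$ and $\varepsilon$ degree zero. Up to terms which raise the degree, $u^{-k}\mathcal L_v$ is the derivation $\delta$ given by
\[
\delta u=a_0u,\quad \delta x_i=a_ix_i,\quad \delta\varepsilon=ka_0\varepsilon,\quad
\delta(dx_i)=a_i\,dx_i+ka_ix_i\,\varepsilon .
\]
The part of lowest degree of $\tau$ lies in the kernel of $\delta$. On the finite dimensional space of tensors of this degree, $\delta$ is triangular with respect to the number $q$ of factors $\varepsilon$. Its diagonal entries are
\[
(j+kq)a_0+\sum_i e_ia_i,
\]
where $e_i$ is the total degree of the monomial in $x_i$ and $dx_i$. One of these entries must vanish. For this monomial all $e_i$ are zero, hence $q=p$ and $j=-kp$.
\end{proof}

\begin{theo}\label{small}
Let $L$ be a big line bundle on a projective manifold $B$ of positive dimension. Then for a suitable $\mu$ there is a family $(Z_t)_{t\in\C}$ with $Z_0=Z(L,\mu)$ such that, for every $t\neq0$, all meromorphic functions on $Z_t$ are constant and $H^0(Z_t,(\Omega^1)^{\otimes d})=0$ for all $d\geq1$.
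\end{theo}

\begin{proof}
Choose an ample line bundle $H$ such that the sections of $\mathcal A\otimes H$ generate $1$-jets everywhere. By Kodaira's lemma, $L^k\otimes H^{-1}$ has a non-zero section for some $k\geq1$. At a point where this section does not vanish, the sections of $\mathcal A\otimes L^k$ generate $1$-jets. So there is a field $v$ of weight $k$ with a non-resonant point.

Choose $\mu$ as in \eqref{resonance} and put $Z_t=Z_{tv}$. For $t\ne0$ the field $tv$ also has a non-resonant point. The first parts of Proposition \ref{invariants} and Lemma \ref{nonres} show that meromorphic functions on $Z_t$ are constant. By their second parts, a non-zero covariant $d$-tensor yields $p+a+b=d$ with
\[
1=\mu^{-kp}\alpha^a\beta^b=\bar\beta^{\,p}\alpha^a\beta^b .
\]
By Lemma \ref{arith} this implies $d=0$.
\end{proof}

\section{Fibres which give stable bundles}\label{fibres}

\subsection{The criterion}

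The deformation of the last section comes from the form $u^k d\bar w$ on $F_\mu$, whose class has non-zero weight for the rotations of $u$. We now show that this is the decisive property of the fibre.

\begin{theo}\label{criterion}
For a compact complex manifold $F$ the following are equivalent.
\begin{enumerate}
\item Every compact connected subgroup of $\Aut(F)$ acts trivially on $H^1(F,\cO_F)$.
\item Every holomorphic bundle $f:X\to B$ with fibre $F$ and structure group $\Aut^0(F)$ over a compact manifold with ample canonical bundle is stable.
\end{enumerate}
If these conditions fail, there is a counterexample to \textup{(ii)} over every curve of genus at least two.
\end{theo}

\begin{exam}
Condition (i) holds if $F$ is K\"ahler, since $H^1(F,\cO_F)$ is then a quotient of $H^1(F,\C)$.

It also holds if $F$ is a nilmanifold with left-invariant complex structure. By \cite{HST}, invariant forms compute the Dolbeault cohomology of $F$. There is an invariant holomorphic volume form \cite{BDV}, so holomorphic vector fields are invariant too. Hence $\Aut^0(F)$ consists of right translations. These act unipotently on invariant forms, so a compact group of them acts trivially on $H^1(F,\cO_F)$.

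By Theorem \ref{small} and Remark \ref{solv}, the conditions fail for some three-dimensional solvmanifolds.
\end{exam}

\subsection{Proof of Theorem \ref{criterion}}

Assume (i). The connected complex Lie group $G=\Aut^0(F)$ acts holomorphically on $H^1(F,\cO_F)$. A Levi subgroup acts trivially because its compact real form does. So the image of $G$ is solvable, and there is an invariant full flag, with characters $\chi_j:G\to\C^*$.

Each $\chi_j$ is trivial on a maximal compact subgroup, which is a deformation retract of $G$. Hence $\chi_j$ is the exponential of a homomorphism $G\to\C$. It follows that $R^1f_*\cO_X$ is a successive extension of line bundles $N_j$ with $c_1(N_j)=0$. If $m=\dim B$, the Akizuki--Nakano vanishing theorem gives
\[
H^0(B,\Theta_B\otimes N_j)=H^0(B,\Omega^{m-1}_B\otimes K_B^{-1}\otimes N_j)=0 .
\]
So $f$ is stable by Proposition \ref{horikawa}.

Now assume that (i) fails. Circles generate a dense subgroup of any compact connected Lie group, so some circle in $\Aut(F)$ acts non-trivially on $H^1(F,\cO_F)$. Its action extends to a holomorphic action $\rho$ of $\C^*$. After averaging, and reversing the circle if necessary, we find a $\bar\partial$-closed $(0,1)$-form $\eta$ which is not $\bar\partial$-exact and satisfies
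\[
\rho_c^*\eta=c^{-k}\eta\qquad(|c|=1)
\]
for some $k\geq1$.

Let $B$ be a curve of genus at least two, let $L$ have large degree, and let $Y$ be as in Section \ref{weights}. There is a holomorphic field $v$ of weight $k$ on $Y$ which is not everywhere tangent to the fibres of $Y\to B$. We will show that
\[
f:X=(Y\times F)/\C^*\longrightarrow B
\]
is not stable.

On $Y\times F\times\C$ take as $(0,1)$-vectors the span of $T^{0,1}Y$, of $\partial_{\bar t}$, and of the vectors
\[
\zeta+t\,\eta(\zeta)\,v,\qquad \zeta\in T^{0,1}F .
\]
As in Lemma \ref{family} this is an almost complex structure $J$. It is integrable because $\bar\partial\eta=0$ and $v$ is holomorphic. The weights of $\eta$ and $v$ cancel, so the diagonal circle acts holomorphically. Let $\xi$ be its generator.

To form the quotient we use a transversal hypersurface, as in \cite{LN}. Let $Y_1\subset Y$ be the unit circle bundle of a Hermitian metric, and let $\Sigma=Y_1\times F\times\Delta$ for a small disc $\Delta$. The field $J\xi$ is transversal to $\Sigma$ along $t=0$, hence everywhere after shrinking $\Delta$. The fields $\xi$ and $J\xi$ span a holomorphic foliation whose leaves meet $\Sigma$ along circle orbits. So $\Sigma/S^1$ is locally identified with the leaf space and inherits a complex structure. Its $(0,1)$-vectors are the images of the $(0,1)$-vectors tangent to $\Sigma$. The function $t$ makes it a family $(X_t)_{t\in\Delta}$ with $X_0=X$.

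Suppose that $f$ extends to this family. Choose $y\in Y_1$ and a local coordinate $x$ on $B$ with $v(x)(y)\ne0$. Extend $x$ to the family of bases and pull it back. We obtain functions $x_t$ near $\{y\}\times F$ in $Y_1\times F$ which depend smoothly on $t$, are holomorphic on $X_t$, and satisfy $x_0=x$.

For $\zeta\in T^{0,1}F$ there is a unique number $\lambda(\zeta)$ such that
\[
\zeta+t\,\eta(\zeta)\,v+t\,\lambda(\zeta)\,\bar u\partial_{\bar u}
\]
is tangent to $Y_1\times F$ over $y$. This vector is of type $(0,1)$, so it kills $x_t$. Differentiating with respect to $t$ at $t=0$ we obtain on $\{y\}\times F$
\[
\bar\partial\Big(\frac{\partial x_t}{\partial t}\Big|_{t=0}\Big)+v(x)(y)\,\eta=0 .
\]
Thus $\eta$ is $\bar\partial$-exact, which is a contradiction. \qed

\section{Families of tori}\label{tori}

\subsection{Definitions and results}

\begin{defin}
A \textbf{Blanchard manifold} is a compact complex manifold $X$ with a free holomorphic action of a real torus $T=V/\Lambda$ whose orbits are complex submanifolds.
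\end{defin}

The quotient $B=X/T$ is a complex manifold, and $\pi:X\to B$ is a family of complex tori with trivial monodromy. Conversely, every such family carries an action of this kind by fibrewise translations. Put $\dim_\R V=2r$ and $\dim B=m$.

The fibre over $b$ gives a complex structure $J_b$ on $V$. Its $(-i)$-eigenspace $H_b$ is the kernel of the evaluation map $V_\C\to T^{1,0}X$. So the \textbf{period map} $b\mapsto H_b$ is a holomorphic map to a Grassmannian. The bundle $E=V_\C/H$ is globally generated, and $\pi^*E$ is the vertical tangent bundle.

We say that $X$ has \textbf{maximal variation} if the period map is generically an immersion. This is equivalent to $c_1(E)^m\neq0$, and it implies that $B$ is Moishezon. In particular $H^1(B,\C)$ is then spanned by closed holomorphic forms and their conjugates.

\begin{theo}\label{blanchard}
Let $\pi:X\to B$ be a Blanchard manifold of maximal variation.
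\begin{enumerate}
\item Every small deformation of $X$ is a Blanchard manifold of maximal variation.
\item If $B$ has maximal Albanese dimension and the fibres are non-zero in $H_{2r}(X,\R)$, then every deformation in the large of $X$ is a Blanchard manifold with the same properties. Its base is a deformation in the large of $B$.
\end{enumerate}
\end{theo}

The two hypotheses in (ii) together amount to the topological condition
\begin{equation}\label{cup}
\Lambda^{2m}H^1(B,\R)\longrightarrow H^{2m}(X,\R)\quad\text{is not zero.}
\end{equation}

\begin{rem}
Proposition \ref{horikawa} does not apply here in general. The bundle $R^1\pi_*\cO_X=H^*$ is globally generated, so $\Theta_B\otimes R^1\pi_*\cO_X$ has many sections if, for example, $B$ is an abelian variety.
\end{rem}

For $m=0$ the theorem is contained in Theorem \ref{catanese}, so we assume $m\geq1$.

\subsection{Small deformations}

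The obstruction comes from the following fact.

\begin{lem}\label{bernstein}
Let $G:V\to V$ be a $C^1$ map whose differential is bounded and satisfies $(dG_x)^2=-\mathrm{id}$ for all $x$. Then $G$ is affine.
\end{lem}

\begin{proof}
The graph $\Gamma=\{x-iG(x)\mid x\in V\}$ is a closed submanifold of $V_\C$. Its tangent spaces $\{\xi-i\,dG_x\xi\mid\xi\in V\}$ are complex, so it is a complex submanifold of dimension $r$. It is bi-Lipschitz homeomorphic to $V$, so its volume in a ball of radius $R$ is $O(R^{2r})$. By Stoll's theorem \cite{Sto}, $\Gamma$ is algebraic.

Fernandes and Sampaio \cite{FS} proved that a complex algebraic set which outside a compact set is bi-Lipschitz homeomorphic to the complement of a Euclidean ball is an affine subspace. This applies to $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blanchard} \textup{(i)}]
The bundle $\Theta_X$ is an equivariant extension of $\pi^*\Theta_B$ by $\pi^*E$, and $T$ acts trivially on the sheaves $R^q\pi_*\cO_X$. Since $T$ is compact, the Leray spectral sequence shows that it acts trivially on $H^1(X,\Theta_X)$.

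Carry out Kuranishi's construction with a $T$-invariant metric. The resulting forms $\varphi(s)\in A^{0,1}(\Theta_X)$ are $T$-invariant, and are given by a power series in $s$ which converges in the $C^2$-norm. Thus $T$ acts holomorphically on the Kuranishi family, preserving each fibre. We have to show that the orbits remain complex.

The orbits are complex in $X_s$ if and only if $d\pi\circ\varphi(s)$ vanishes on vertical $(0,1)$-vectors. This is an analytic condition on $s$. Suppose that it fails at points of the Kuranishi space arbitrarily close to $0$. Then there is a holomorphic disc through $0$ on which it fails for all small $t\neq0$. We restrict to real $t$ and write $J_t$ for the complex structures.

Choose a connection on the principal bundle $\pi$, with curvature $R$. For $\xi\in V$ the field $J_t\xi$ is $T$-invariant. It is therefore the sum of the horizontal lift of a field $Y_t(\xi)$ on $B$ and of a vertical field given by a function $A_t(\xi):B\to V$. We have $Y_0=0$ and $A_0(\xi)(b)=J_b\xi$. The dependence on $t$ is real analytic and $Y_t\not\equiv0$, so
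\[
Y_t=t^lY+O(t^{l+1}),\qquad l\geq1,\quad Y\neq0,
\]
in the $C^2$-norm.

The fields $\xi,\xi'\in V$ commute and preserve the integrable structure $J_t$. Hence $[J_t\xi,J_t\xi']=0$. The horizontal and vertical parts of this equation are
\begin{gather*}
[Y_t(\xi),Y_t(\xi')]=0,\\
Y_t(\xi)\big(A_t(\xi')\big)-Y_t(\xi')\big(A_t(\xi)\big)=R\big(Y_t(\xi),Y_t(\xi')\big).
\end{gather*}
Taking the coefficients of $t^{2l}$ and $t^l$ respectively, we get
\begin{equation}\label{limit}
[Y(\xi),Y(\xi')]=0,\qquad Y(\xi)(J\xi')=Y(\xi')(J\xi),
\end{equation}
where $J$ denotes the function $b\mapsto J_b$.

By the first equation, $Y$ integrates to an action of the group $V$ on the compact manifold $B$. Fix $b\in B$. By the second equation, the map $x\mapsto J_{x\cdot b}$ is a closed $V$-valued $1$-form on $V$, so it is the differential of a map $G:V\to V$. It is bounded because $B$ is compact, and it is therefore constant by Lemma \ref{bernstein}.

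So all fields $Y(\xi)$ lie in the kernel of the differential of the period map. Maximal variation gives $Y=0$, a contradiction. Hence the orbits remain complex. The number $c_1(E)^m$ does not change, so the variation remains maximal.
\end{proof}

\subsection{Deformations in the large}

\begin{proof}[Proof of Theorem \ref{blanchard} \textup{(ii)}]
Any two points of a connected complex space are joined by a chain of holomorphic discs. So it suffices to treat a family $p:\cX\to\Delta$ over a disc which has $X$ as one fibre. By the proof of (i), $T$ acts freely and holomorphically, with complex orbits, over a small disc $D_0\subset\Delta$. We will continue this action to any given $t_1\in\Delta$.

\emph{Step 1: tori in every fibre.} We use the Albanese-quotient construction of \cite{Rol}. Let $W=\pi^*H^1(B,\C)\subset H^1(X,\C)$. This subspace is defined over $\Q$; call its dimension $2q$.

Let $\mathcal U\subset p_*\Omega^1_{\cX/\Delta}$ be the sheaf of fibrewise closed forms whose classes lie in $W$. It is coherent and torsion-free, hence free on $\Delta$. On a compact complex manifold, the closed holomorphic $1$-forms and their conjugates inject together into $H^1(\,\cdot\,,\C)$. Looking at a general point of $D_0$, we conclude that $\mathcal U$ has rank $q$.

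Let $\omega_1,\dots,\omega_q$ be a basis of $\mathcal U$. These forms are linearly independent on every fibre $\cX_{t_0}$, because a section of $\mathcal U$ which vanishes there is divisible by $t-t_0$ in $\mathcal U$. So their classes and the conjugate classes form a basis of $W$, and their periods form a lattice in $\C^q$. Locally over $\Delta$, integration from a section gives a proper holomorphic map $\Phi$ from $\cX$ to a family of tori. The fibres of $\Phi$ do not depend on the section.

The rank of $\Phi$ along the fibres of $p$ is at most $m$ over $D_0$, hence everywhere. By \eqref{cup} it is generically equal to $m$ on every $\cX_t$. Let $\mathcal R$ be the analytic set where it is smaller, and let $\cX^\circ$ be the complement of $\Phi^{-1}\Phi(\mathcal R)$. Since $\dim\Phi(\mathcal R\cap\cX_t)<m$, the set $\cX^\circ$ meets every $\cX_t$. It is connected, being the complement of a proper analytic subset.

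On $\cX^\circ$ the map $\Phi$ has constant rank and compact fibres. So the connected components of these fibres form, locally, smooth families of compact manifolds. Over $D_0$ they are orbits of $T$. By Theorem \ref{catanese} they are all complex tori.

\emph{Step 2: continuation of the action.} The first integral homology groups of these tori form a local system of holomorphic vector fields on $\cX^\circ$, tangent to the tori. Over $D_0$ it is given by $\Lambda$. So the fields in $\Lambda$ can be continued analytically along a path in $\cX^\circ$ which ends in $\cX_{t_1}$. We claim that they remain globally defined on the fibres of $p$.

Let $s_1,\dots,s_N$ be a basis of the free sheaf $p_*\Theta_{\cX/\Delta}$. As above, the $s_i$ are linearly independent on each fibre, hence on each open subset of a fibre. Over $D_0$, a field $\xi\in\Lambda$ has the form $\sum c_i(t)s_i$ with holomorphic coefficients.

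This property is preserved by analytic continuation. Indeed, in a coordinate polydisc $D\times D'$ with $t\in D$, the set of $t$ for which $\xi(t,\cdot)$ lies in the span of the $s_i(t,\cdot)$ is analytic. If it has an interior point it is all of $D$, and the coefficients are holomorphic by linear independence. This proves the claim.

We obtain a chain of discs $D_0,\dots,D_e\ni t_1$, and for each $\xi\in\Lambda$ holomorphic fields on the sets $p^{-1}(D_\nu)$ which agree on consecutive overlaps. On a non-empty open union of tori in $p^{-1}(D_\nu)$, these fields commute, have trivial time-one flow, and span a complex space of dimension at most $r$ at each point. By the identity theorem the same holds on all of $p^{-1}(D_\nu)$.

Thus $T$ acts holomorphically on each $p^{-1}(D_\nu)$. By the equivariant Ehresmann theorem, the action on $\cX_{t_1}$ is differentiably isomorphic to that on $X$, so it is free. Its orbits have real dimension $2r$, and their tangent spaces lie in complex subspaces of dimension at most $r$. Hence they are complex.

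The quotients by $T$ form a chain of families joining $B$ to $\cX_{t_1}/T$. Both $c_1(E)^m$ and condition \eqref{cup} are constant along this chain, which completes the proof.
\end{proof}

\section{Applications}\label{applications}

\subsection{The Main Theorem}

Theorem \ref{small} needs a topologically non-trivial line bundle. To apply it to a product, we place this bundle inside the second factor and let a trivial vector bundle degenerate. With $A$ and $g$ as in Section \ref{fields}, put
\[
P_n=\big((\C^{n+1}\setminus0)\times A\big)\big/\big\langle(y,a)\mapsto(2y,ga)\big\rangle .
\]

\begin{theo}\label{main}
Let $X$ be a projective manifold of dimension $n\geq1$. Then $X\times P_n$ has a deformation in the large $Z$ such that
\begin{enumerate}
\item every meromorphic function on $Z$ is constant,
\item $H^0(Z,(\Omega^1_Z)^{\otimes d})=0$ for all $d\geq 1$.
\end{enumerate}
In particular every meromorphic map from $Z$ to a compact K\"ahler manifold is constant.
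\end{theo}

\begin{proof}
Let $H$ be a very ample line bundle on $X$. A choice of $n+1$ sections without common zero gives an exact sequence of vector bundles
\[
0\to H^{-1}\to\cO_X^{n+1}\to Q\to0 .
\]
Multiplying its extension class by $s\in\C$, we get a family of vector bundles with $\cE_1=\cO_X^{n+1}$ and $\cE_0=H^{-1}\oplus Q$. The manifolds
\[
Z_{s,\mu}=\big((\cE_s\setminus0)\times A\big)\big/\big\langle(y,a)\mapsto(\mu y,ga)\big\rangle
\]
form a family over the connected base $\C\times\{|\mu|>1\}$, and $Z_{1,2}=X\times P_n$.

Let $\varpi:B\to X$ be the bundle of lines in $\cE_0$, and let $L=\cO_B(1)$. The complement of the zero section in $L^{-1}$ is $\cE_0\setminus0$, so $Z_{0,\mu}=Z(L,\mu)$. The projection $\cE_0\to H^{-1}$ gives a non-zero section of $L\otimes\varpi^*H^{-1}$, and $L\otimes\varpi^*H^c$ is ample for large $c$. Since
\[
L^{c+1}=(L\otimes\varpi^*H^c)\otimes(L\otimes\varpi^*H^{-1})^c,
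\]
the bundle $L$ is big. By Theorem \ref{small}, some $Z_{0,\mu}$ deforms to a manifold $Z$ satisfying (i) and (ii).

Finally, consider a meromorphic map from $Z$ to a compact K\"ahler manifold, and let $N$ be a K\"ahler resolution of its image. Holomorphic $2$-forms on $N$ pull back injectively to $Z$. So $h^{2,0}(N)=0$ by (ii), and $N$ is projective by Kodaira's theorem. By (i) it is a point.
\end{proof}

For a curve $C$ of genus at least two we obtain a fivefold, deformation equivalent to $C\times P_1$, which has trivial Albanese variety and no non-constant map to any curve. This contrasts with the principal torus bundles over $C$ studied in \cite{Cat04}.

\subsection{Complex structures on real tori}

\begin{cor}\label{realtori}
Let $X$ be a Blanchard manifold over a complex torus, and suppose that $X$ is diffeomorphic to a real torus. Then every deformation in the large of $X$ is again a Blanchard manifold over a complex torus. If one of them has trivial canonical bundle, they are all complex tori.
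\end{cor}

\begin{proof}
We first reduce to maximal variation. The line bundle $\det E$ on the torus $B$ is globally generated, so it is the pull-back of an ample bundle on a quotient torus $B_1=B/B_0$. The period map is constant on the cosets of $B_0$. Hence the fibres of $\pi_1:X\to B_1$ are principal holomorphic torus bundles over $B_0$.

These fibres have abelian fundamental group, so their Chern classes vanish. They are therefore given by locally constant cocycles, and are complex tori. The monodromy of $\pi_1$ is trivial because the fundamental group of $X$ is abelian. So $\pi_1$ is again a Blanchard structure. Its bundle $E_1$ satisfies
\[
\pi_1^*\det E_1=K_X^{-1}=\pi^*\det E ,
\]
so $\det E_1$ is ample and the variation is maximal. Condition \eqref{cup} holds because $\pi_1$ is homotopic to a linear projection of real tori.

Theorems \ref{blanchard} and \ref{catanese} now give the first assertion. If a deformation has trivial canonical bundle, then its big line bundle $\det E_1$ is trivial. So $B_1$ is a point and $X$ is a complex torus, and we conclude by Theorem \ref{catanese}.
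\end{proof}

\end{document}
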